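\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Primitive divisors by quadratic descent]
{Primitive divisors of Lucas and Lehmer sequences by quadratic descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voutier listed the Lucas and Lehmer sequences whose $n$-th term has no
primitive divisor, for each $n\le 30$ for which the list is finite. He solved
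the relevant Thue equations by linear forms in logarithms and lattice
reduction on a computer. We prove his theorem without either tool. Repeated
extraction of square roots shows that each known solution is alone in its
residue class modulo $8$, and quadratic reciprocity shows that the other
classes are empty. The proof can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Two algebraic integers $\al,\be$ form a {\it Lehmer pair} if $(\al+\be)^2$
and $\al\be$ are coprime non-zero rational integers and $\al/\be$ is not a
root of unity. The $n$-th term $u_n$ of their {\it Lehmer sequence} is
$\al^n-\be^n$ divided by $\al-\be$ for odd $n$ and by $\al^2-\be^2$ for even
$n$. If moreover $\al+\be\in\Z$, they form a {\it Lucas pair}, and their
{\it Lucas sequence} is $u_n=(\al^n-\be^n)/(\al-\be)$.

A prime factor of $u_n$ is a {\it primitive divisor} if it does not divide
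$(\al^2-\be^2)^2u_3\dotsm u_{n-1}$ in the Lehmer case, or
$(\al-\be)^2u_2\dotsm u_{n-1}$ in the Lucas case. For a Lucas pair and
$n\ge3$ the two definitions give the same primes. A pair is
{\it $n$-defective} if $u_n$ has no primitive divisor.

Following work of Schinzel \cite{Sch}, Stewart \cite{Ste} gave an absolute
bound for the $n$ which admit a defective pair, and reduced the search for
such pairs to Thue equations. Voutier \cite{Vou} solved these equations for
$n\le30$ and obtained the theorem below. Bilu, Hanrot and Voutier \cite{BHV}
later showed that no pair is $n$-defective when $n>30$. The indices left out
of the theorem have infinitely many defective pairs; for these see
\cite{Ab,BHV,Vou2}.

\begin{theorem}[Voutier]\label{thm:main}
{\rm (i)} Let $4<n\le30$, $n\ne6$. Up to order and a common change of sign,
the $n$-defective Lucas pairs are exactly those of Table~{\rm\ref{tab:Lucas}}.

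{\rm (ii)} Let $6<n\le30$, $n\ne8,10,12$. Up to order and multiplication by a
common fourth root of unity, the $n$-defective Lehmer pairs are exactly those
of Table~{\rm\ref{tab:Lehmer}}.
\end{theorem}

\begin{table}[ht]
\caption{Lucas pairs $(a\pm\sqrt b)/2$}\label{tab:Lucas}
\begin{tabular}{|c|l|}\hline
$n$ & $(a,b)$\\ \hline
$5$ & $(1,5),(1,-7),(2,-40),(1,-11),(1,-15),(12,-76),(12,-1364)$\\
$7$ & $(1,-7),(1,-19)$\\
$8$ & $(2,-24),(1,-7)$\\
$10$ & $(2,-8),(5,-3),(5,-47)$\\
$12$ & $(1,5),(1,-7),(1,-11),(2,-56),(1,-15),(1,-19)$\\
$13,18,30$ & $(1,-7)$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Lehmer pairs $(\sqrt a\pm\sqrt b)/2$}\label{tab:Lehmer}
\begin{tabular}{|c|l|}\hline
$n$ & $(a,b)$\\ \hline
$7$ & $(1,-7),(1,-19),(3,-5),(5,-7),(13,-3),(14,-22)$\\
$9$ & $(5,-3),(7,-1),(7,-5)$\\
$13$ & $(1,-7)$\\
$14$ & $(3,-13),(5,-3),(7,-1),(7,-5),(19,-1),(22,-14)$\\
$15$ & $(7,-1),(10,-2)$\\
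$18$ & $(1,-7),(3,-5),(5,-7)$\\
$24$ & $(3,-5),(5,-3)$\\
$26$ & $(7,-1)$\\
$30$ & $(1,-7),(2,-10)$\\ \hline
\end{tabular}
\end{table}

The proof in \cite{Vou} uses the algorithm of Tzanakis and de Weger
\cite{TW}: the Baker--W\"ustholz bound for linear forms in logarithms, lattice
reduction with integers of up to nearly $600$ digits, and a search through
continued fractions. We know of no earlier proof of the whole theorem that
avoids linear forms in logarithms or machine computation. The proof given
here uses no Diophantine approximation at all. It needs the class numbers of
some small cyclotomic fields, basic class field theory for quadratic
extensions, Fermat's theorem on $a^4-b^4=c^2$, and Cohn's elementary
determination of the square Fibonacci and Lucas numbers.

The main idea is as follows. Two solutions of one of our Thue equations which
agree modulo $8$ produce an integer $A$ of $\Q(\cos(2\pi/n))$ with
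\[
A(A-1)=4^sB^2D,\qquad s\ge1,\qquad B\equiv1 \bmod 2,
\]
where $D$ is explicit. Then $A$ or $1-A$ is a square $X^2$, and $(1+X)/2$
satisfies an equation of the same kind with $s-1$ in place of $s$. At $s=0$ we
get $D\equiv A^2+A \bmod 2$, which is impossible if $D$ has odd trace. A few
fields need a small extra argument, and the classes modulo $8$ without a known
solution must be excluded separately. These steps involve only arithmetic
modulo $2$, the signs of cosines, and a few small congruences.

The closest earlier work is that of Ljunggren \cite{Lju}, Baulin \cite{Bau}
and Tzanakis \cite{Tza}, who solved cubic equations belonging to $n=7$ and $9$
by Skolem's $p$-adic method in a quadratic extension of the cubic field. Our
descent is a relative of their method, since $2A-1$ is half the relative trace
of a unit in the extension generated by $\sqrt D$. However, we never need the
unit group of that extension, and this lets us reach degree $14$. The link
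between signs and residues modulo $4$ which we exploit is classical; see
\cite{Has,Lem}.

Section~2 contains the reduction to Thue equations and the algebraic tools.
Section~3 treats $n=5,8,10$ and $12$. The descent is in \S4, the remaining
classes are excluded in \S5, and the theorem is deduced in \S6.

\section{Preliminary Lemmas}

\begin{notation}
Let $n>4$, $n\ne6$. Put $\zeta=e^{2\pi i/n}$, $\theta_j=\zeta^j+\zeta^{-j}$,
$\theta=\theta_1$, $L=\Q(\zeta)$ and $K=\Q(\theta)$. The field $K$ has degree
$d=\varphi(n)/2$, ring of integers $\OO=\Z[\theta]$, norm $\N$ and trace
$\Tr$. For $\xi\in L$ and $(j,n)=1$, we write $\xi_j$ for the image of $\xi$
under $\zeta\mapsto\zeta^j$. The real places of $K$ are indexed by the $j$
prime to $n$ with $0<j<n/2$, and $\xi\in K$ is {\it negative at $j$} if
$\xi_j<0$. Finally, $p$ is the largest prime factor of $n/(n,3)$, and
\[
F_n(x,y)=\N(x-y\theta).
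\]
\end{notation}

To a Lehmer pair we attach the coprime integers $x=\al^2+\be^2$ and
$y=\al\be$. Then $\al,\be=(\sqrt{x+2y}\pm\sqrt{x-2y})/2$, and $F_n(x,y)$ is
the value $\Phi_n(\al,\be)$ of the homogeneous cyclotomic polynomial. The
ratio $t=x/y$ determines the pair up to the equivalence in
Theorem~\ref{thm:main}(ii), and it runs through all rationals except
$0,\pm1,\pm2$. The following criterion is classical; compare \cite{BHV,Ste}.

\begin{lemma}\label{lem:crit}
A pair is $n$-defective if and only if $F_n(x,y)$ divides $p$, or, when
$n=12$, divides $6$.
\end{lemma}

\begin{proof}
A prime factor of $y$ divides neither $u_n$ nor $F_n(x,y)$. For a prime
$q\nmid y$, let $m$ be the order of $\al/\be$ modulo a prime above $q$. Then
$q$ is a primitive divisor of $u_n$ exactly when $m=n$, and $q\mid F_n(x,y)$
exactly when $m$ is the part of $n$ prime to $q$. So the primitive divisors
are the prime factors of $F_n(x,y)$ which do not divide $n$.

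Suppose that $q$ divides both $n$ and $F_n(x,y)$. As $\al/\be+\be/\al$ is
rational, $q\equiv\pm1\bmod m$. This forces $q=p$, or $n=12$ and $q=3$. In
either case $q$ ramifies in $K$, so $\Z/q^2\Z$ is not a quotient ring of
$\OO$. If $q^2$ divided $F_n(x,y)$, then $\theta\mapsto x/y$ would make it one.
\end{proof}

In the rest of this section, and in \S\S4--5, we assume that
\begin{equation}\label{eq:n}
n\in\{7,9,11,13,15,17,19,21,23,25,29\}.
\end{equation}
Then $K$ has class number $1$, and $L$ has odd class number unless $n=29$
(see \cite{vdL} and \cite[Chapter~11 and Tables]{Wash}). We have
$p\OO=\pp^d$ for a prime $\pp$. The prime $2$ is inert in $K$, except that for
$n=17$ it is a product of two distinct primes.

Call $\xi\in K^*$ {\it odd} if it is a unit at the primes above $2$. Call it a
{\it virtual unit} if all its valuations are even, that is, if it is a unit
times a square. For odd $\xi$, define $\partial\xi\in\OO/2\OO$ by
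\[
\xi^2/\xi_2\equiv1+2\,\partial\xi \pmod 4 .
\]
Then $\partial(\xi\xi')=\partial\xi+\partial\xi'$,
$\partial(\xi_2)=(\partial\xi)^2$ and $\partial(1+2h)=h^2$. Moreover
$\partial\xi=0$ if and only if $\xi$ is a square modulo $4$. Put
$\psi=\theta^2+\theta-1$. From $\theta_2=\theta^2-2$ we get
\begin{equation}\label{eq:dvals}
\begin{gathered}
\partial(-1)=1,\qquad \partial(\theta^2-4)=0,\qquad
\partial\theta=\frac1{\theta^2},\\
\partial(\theta+1)=\frac1{1+\theta},\qquad
\partial(\theta-1)=\frac{\theta}{1+\theta^2},\qquad
\partial\psi=\frac{\theta}{1+\theta+\theta^2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:rec}
{\rm (i)} If $A$ and $1-A$ are odd and $a$ is the class of $A$ modulo $2$, then
\[
\partial A=a+a^2+(1+a^2)\,\partial\bigl(A(1-A)\bigr).
\]

{\rm (ii)} If $\xi,\xi'$ are odd virtual units, the number of places at which
both are negative is congruent to $\Tr(\partial\xi\,\partial\xi')$ modulo $2$.
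\end{lemma}

\begin{proof}
(i) Modulo $4$ we have
$1=A_2+(1-A)_2\equiv A^2(1+2\partial A)+(1-A)^2(1+2\partial(1-A))$. Hence
$a+a^2=a^2\partial A+(1+a^2)\partial(1-A)$, which is the claim.

(ii) This is a case of Hasse's reciprocity law \cite{Has}. After raising to
odd powers we may write $\xi=1+2a$ and $\xi'=1+2b$ with $a,b$ integral at $2$.
The Hilbert symbols $(\xi,\xi')$ are trivial at the odd primes. At a prime
above $2$, the identity $\xi-2a\xi'=1-4ab$ gives
$(\xi,\xi')=(2a\xi\xi',1-4ab)$ if $a\neq0$. The extension generated by
$\sqrt{1-4ab}$ is unramified, and it is trivial exactly when $ab$ has even
local trace. So the symbols above $2$ multiply to $(-1)^{\Tr(ab)}$, and the
product formula finishes the proof.
\end{proof}

Computing in $\OO/2\OO$ is easy. We have
$\theta_i\theta_j=\theta_{i+j}+\theta_{i-j}$ and $1=\sum_{0<j<n/2}\theta_j$.
For $3\nmid n$, multiplying out shows that
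\begin{equation}\label{eq:inv}
\frac1\theta=\sum_{\substack{0<j<n\\ j\equiv2\ (4)}}\theta_j,\qquad
\frac1{1+\theta}=\sum_{\substack{0<j<n/2\\ j\equiv-n\ (3)}}\theta_j .
\end{equation}
Table~\ref{tab:tr} lists the traces we need. For prime $n$, the basis
$\theta_1,\dots,\theta_d$ is orthonormal for the trace form modulo $2$, so
$\Tr(zz_m)$ counts the terms common to $z$ and $z_m$; take $m=1,2,4,8$. For
$n=9,15,21,25$ the entries follow from Newton's identities, since $F_n(X,1)$
reduces to $X^3+X+1$, $X^4+X^3+1$, $X^6+X^5+1$ and
$X^{10}+X^6+X^5+X^3+X^2+X+1$ respectively.

\begin{table}[ht]
\caption{The digits $s_1s_3s_5s_9$, where $s_e=\Tr(z^e)\bmod 2$}\label{tab:tr}
\begin{tabular}{|c|cccccccccc|}\hline
$z\ \backslash\ n$ &7&9&11&13&15&17&19&21&23&25\\ \hline
$\theta$       &1001&0110&1000&1000&1101&1000&1000&1110&1000&0010\\
$1/\theta$     &0110&1001&1011&1110&0101&0000&1110&0010&0110&1100\\
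$1/(1+\theta)$ &1001&0110&0011&0010&1101&1000&1011&1000&0001&1011\\ \hline
\end{tabular}
\end{table}

For $n=29$ we need two more maps. Let $g\in\FF_8$ satisfy $g^3=g+1$, and put
$\chi(j)=g^e$ when $j\equiv\pm2^e\bmod29$. The places where
$\chi=1,g,\dots,g^6$ are, in order,
\begin{equation}\label{eq:fibres}
\{1,12\},\ \{2,5\},\ \{4,10\},\ \{8,9\},\ \{11,13\},\ \{3,7\},\ \{6,14\}.
\end{equation}
Let $\Lambda:\OO/2\OO\to\FF_8$ be the additive map with
$\Lambda(\theta_j)=\chi(j)$. It satisfies $\Lambda(z^2)=g\Lambda(z)$.

\begin{lemma}\label{lem:sq}
Let $\xi$ be an odd virtual unit.

{\rm (i)} If $n\neq29$ is a prime power, then the following are equivalent:
$\partial\xi=0$; $\xi$ is a square; $\xi$ is totally positive.

{\rm (ii)} If $n=15$ or $21$, then $\Tr\partial\xi=0$. If $\partial\xi=0$,
then $\xi$ or $(\theta^2-4)\xi$ is a square.

{\rm (iii)} If $n=29$, then $\Lambda(\partial\xi)=0$. If $\partial\xi=0$, then
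either $\xi$ is a square, or the places where it is negative make up exactly
four of the sets \eqref{eq:fibres}.
\end{lemma}

\begin{proof}
If $\partial\xi=0$, adjoining $\sqrt\xi$ ramifies no finite prime. For
$n\ne29$ it follows that $\xi$ is a square in $L=K(\sqrt{\theta^2-4})$. So
$\xi$ or $(\theta^2-4)\xi$ is a square in $K$.

(i) Here $\theta^2-4$ generates $\pp$, so the second alternative cannot occur.
Thus $\partial$ is injective on the $2^d$ classes of units modulo squares, and
hence maps them onto $\OO/2\OO$. If $\xi$ is totally positive,
Lemma~\ref{lem:rec}(ii) now gives $\partial\xi=0$.

(ii) The prime $3$ has ramification index $2$ in $K$, so the norm of an
integer prime to $3$ is $1$ modulo $3$. Hence all units have norm $1$, and
$\N\xi>0$. Apply Lemma~\ref{lem:rec}(ii) with $\xi'=-1$.

(iii) As $K$ has class number $1$, all its units are cyclotomic
\cite[Theorem~8.2]{Wash}. As $2$ is a primitive root, they are generated by
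$-1$ and the $\theta_j$. By \eqref{eq:inv},
$\Lambda(1/\theta)=g+g^2+g^4=0$, and also $\Lambda(1)=0$. This gives the first
claim.

Index the places by $e\in\Z/14\Z$. The sign vector of $\theta$ has generating
polynomial $X^3+X^4+X^7+X^9+X^{10}+X^{11}+X^{13}$, whose greatest common
divisor with $X^{14}+1$ over $\FF_2$ is $X^3+X+1$. So exactly eight vectors
are orthogonal to all its cyclic shifts, namely $e\mapsto\lambda(g^e)$ for the
linear forms $\lambda:\FF_8\to\FF_2$. If $\partial\xi=0$, the sign vector of
$\xi$ is one of these, by Lemma~\ref{lem:rec}(ii). A non-zero $\lambda$ takes
the value $1$ four times. If $\lambda=0$, then $K(\sqrt\xi)/K$ is unramified
everywhere, and hence trivial.
\end{proof}

\section{The Cases $n=5,8,10$ and $12$}

Here only Lucas pairs are in question, so $x=Z^2-2y$, where $Z=|\al+\be|$ is a
positive integer. Put $k=F_n(x,y)$. We discard the solutions with $y=0$ and
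those with $(Z,y)=(1,1)$ or $(2,1)$, which do not give pairs. The others give
the entries $(Z,Z^2-4y)$ of Table~\ref{tab:Lucas}.

Cohn \cite{Cohn} proved that the only squares among the Fibonacci numbers
$f_m$ are $0,1,144$, and that the only squares among the Lucas numbers
$2,1,3,4,7,\dots$ are $1,4$. Recall that if $a^2-5b^2=\pm4$, then $|a|$ is a
Lucas number and $|b|$ is a Fibonacci number.

\subsection{$n=5$}
The equation is $(2y-3Z^2)^2=5Z^4+4k$. So $Z^2$ is a Fibonacci number if
$k=\pm1$, and a Lucas number if $k=\pm5$. Thus $Z\in\{1,2,12\}$, and $(Z,y)$
is one of $(1,-1)$, $(1,2)$, $(1,3)$, $(1,4)$, $(2,11)$, $(12,55)$, $(12,377)$.

\subsection{$n=8$}
The equation is $2(y-Z^2)^2=Z^4+k$. We first note that $H^4\pm1=2G^2$ with
$H>0$ forces $H=1$. For the plus sign, apply Fermat's theorem that
$a^4-b^4=c^2$ has no solution in non-zero integers to
$G^4-H^4=((H^4-1)/2)^2$. For the minus sign, the coprime numbers $H^2-1$ and
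$(H^2+1)/2$ must both be squares.

So $Z=1$ if $k=\pm1$. If $k=\pm2$, then $Z=2S$ and $G^2=8S^4\pm1$ with
$G=|y-Z^2|$. The sign is plus, by reduction modulo $8$. The consecutive
integers $(G\pm1)/2$ are then a fourth power and twice a fourth power, so
$S=1$. We obtain $(Z,y)=(1,2),(2,7)$.

\subsection{$n=10$}
The equation is $5(2y-Z^2)^2=Z^4+4k$. If $k=\pm1$, then $Z^2$ is a Lucas
number. If $k=\pm5$, then $Z=5S$ and $5S^2$ is a Fibonacci number, necessarily
of the form $f_{5m}=5f_m(5f_m^4+5(-1)^mf_m^2+1)$. The last two factors are
coprime, so both are squares. For $m=2$ the last factor is $11$, and for
$m=12$ it is $3$ modulo $7$. Hence $m=1$. So $Z\in\{1,2,5\}$, and
$(Z,y)=(2,3),(5,7),(5,18)$.

\subsection{$n=12$}
The equation is $(y-2Z^2)^2-3Z^4=k$. Write $a_m+b_m\sqrt3=(2+\sqrt3)^m$. The
ideals of $\Z[\sqrt3]$ whose norm divides $6$ are generated by $1$, $\sqrt3$,
$1+\sqrt3$ and $3+\sqrt3$. So $Z^2$ is one of $b_m$, $a_m$, $a_m+b_m$,
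$a_m+3b_m$ with $m\ge0$. The next lemma then gives $Z\le2$, and $(Z,y)$ is one
of $(1,-1)$, $(1,2)$, $(1,3)$, $(1,4)$, $(1,5)$, $(2,15)$. The lemma is known
(see \cite[\S3]{Vou}, and \cite{LW,YL} for general results). We give a short
proof with Jacobi symbols, in the manner of Cohn.

\begin{lemma}
For $m>0$, none of $a_m$, $a_m+b_m$, $a_m+3b_m$ is a square, and $b_m$ is a
square only for $m=1,2$.
\end{lemma}

\begin{proof}
Modulo $8$, the pair $(a_m,b_m)$ runs periodically through
$(1,0),(2,1),(7,4),(2,7)$. Also $a_m+b_m$ is invariant under $m\mapsto-1-m$.
So for the first three sequences we may suppose that $m$ is a non-zero
multiple of $4$. Let $3^e$ be the exact power of $3$ in $m$, and let $j=3^e$
or $2\cdot3^e$. Put $a=a_j$, $b=b_j$ and $M=a^2+b^2=4b^2+1$. Since
$2a_{2j}+1=3M$, we have $(2+\sqrt3)^{6j}\equiv1\bmod M$, and therefore
\[
a_m\equiv2b^2,\qquad b_m\equiv\pm2ab \pmod M .
\]
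For $j=3^e$ we have $M\equiv5\bmod8$, so $(\frac{a_m}M)=-1$. For
$j=2\cdot3^e$ we have $(\frac{2b}M)=1$, so
\[
\Bigl(\frac{a_m+b_m}M\Bigr)=\Bigl(\frac M{a\pm b}\Bigr)
=\Bigl(\frac2{a\pm b}\Bigr)=-1 .
\]
If $e\ge1$, then $3a\pm b\equiv33\bmod40$, and in the same way
$(\frac{a_m+3b_m}M)=(\frac{10}{3a\pm b})=-1$. If $e=0$, then $M=65$, and
$a_m+3b_m$ is congruent to one of the non-residues $5,7$ modulo $13$.

Finally $b_{2j+1}=(a_j+b_j)(a_j+3b_j)$ with coprime factors, so this is a
square only for $j=0$. If $b_{2j}=2a_jb_j$ is a square, then so is $a_j$ for
even $j$, and so is $b_j$ for odd $j$. Hence $j\le1$.
\end{proof}

\section{The Descent}

Let $n$ be as in \eqref{eq:n}. A {\it solution} is a ratio
$t=x/y\in\Q\cup\{\infty\}$ of coprime integers with $F_n(x,y)\mid p$.
Equivalently, $x-y\theta$ is a unit or generates $\pp$. The
{\it known solutions} are $\infty,0,\pm1,\pm2$, together with
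\begin{equation}\label{eq:known}
\begin{aligned}
n=7&:\ -\tfrac32,\,-\tfrac95,\,-\tfrac12,\,-\tfrac13,\,\tfrac54,\,-\tfrac49;
&\qquad n=9&:\ \tfrac12,\,\tfrac32,\,\tfrac13;\\
n=13&:\ -\tfrac32; & n=15&:\ \tfrac32,\,\tfrac43 .
\end{aligned}
\end{equation}
In this section and the next we show that there are no others. For $n=15$ and
$21$ we have $F_n(x,y)\equiv1\bmod3$, as in the proof of
Lemma~\ref{lem:sq}(ii). So the only values taken at solutions are $1,-5$ for
$n=15$, and $1,7$ for $n=21$.

\subsection{Comparing two solutions}
Let $t_0=x_0/y_0$ be a known solution, and let $t=x/y$ be a different solution
for which
\[
\delta=x_0y-xy_0\equiv0\pmod4 .
\]
Choose integers $x',y'$ with $x_0y'-x'y_0=1$, and put $\nu=x_0-y_0\theta$ and
$\rho=(x'-y'\theta)/\nu$. Then
\[
w:=\frac{x-y\theta}{\nu}=c+\delta\rho,\qquad
\rho_l-\rho_m=\frac{\theta_m-\theta_l}{\nu_l\nu_m},
\]
where $c$ is an odd integer. We fix the sign of $(x,y)$ so that
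$c\equiv1\bmod4$. Modulo $2$ we have $\rho\equiv z$ or $z+1$, where
\[
z=\theta\ \text{ if $y_0$ is even},\qquad
z=1/\theta\ \text{ if $x_0$ is even},\qquad
z=1/(1+\theta)\ \text{ otherwise}.
\]
Taking the norm of $w$ gives
\begin{equation}\label{eq:mod8}
F_n(x,y)\equiv F_n(x_0,y_0)+\delta\Tr z\pmod 8\qquad\text{if $d$ is even}.
\end{equation}

\begin{lemma}\label{lem:omega}
We have $w=\omega^2$ with $\omega\in L$. The quotients $\omega_l/\omega_k$ are
units of $K$, and $\omega_2/\omega_1\equiv\pm(1+\delta z/2)\bmod4$.
\end{lemma}

\begin{proof}
We have $\partial w=0$. For $n=15,21$, congruence \eqref{eq:mod8} shows that
$w$ is a unit. For the other $n$, either $w$ or $(\theta^2-4)w$ is a virtual
unit. So Lemma~\ref{lem:sq} gives the first claim when $n\ne29$. For $n=29$,
note that the places where $w$ is negative form an interval of
$\{1,\dots,14\}$, or the complement of one. No union of three or four of the
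sets \eqref{eq:fibres} is an interval, so the claim holds here too.

Since $\omega$ is real or purely imaginary, $\omega_l/\omega_k$ lies in $K$.
It is a unit because $w$ generates a power of $\pp$. Finally $\omega=1+2h$
with $h$ integral at $2$, so
$\omega_2/\omega_1\equiv1+2(h+h^2)=1+(w-1)/2\bmod4$.
\end{proof}

We use triples $(k;l,m)$ of integers prime to $n$ such that
$\theta_k,\theta_l,\theta_m$ are distinct and $\theta_k-\theta_l$,
$\theta_k-\theta_m$ are associates. Put
$\kappa=(\theta_l-\theta_m)/(\theta_k-\theta_l)$, and for $n=15,21$ let $\ttt$
be the prime of $K$ above $3$. The factorization
$\theta_l-\theta_m=\zeta^{-l}(\zeta^{l+m}-1)(\zeta^{l-m}-1)$ shows the
following.
\begin{itemize}
\item For prime $n$, any triple with distinct $\theta_k,\theta_l,\theta_m$ is
allowed, and $\kappa$ is a unit.
\item The triple $(2;1,4)$ is always allowed, with $\kappa=-\psi$. This is a
unit, except that it generates $\ttt$ for $n=15$ and $\pp^2$ for $n=25$.
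\item The triple $(2;1,8)$ is allowed for $n=21$, with $(\kappa)=\ttt$, and
$(1;2,8)$ is allowed for $n=25$, with $(\kappa)=\pp^2$.
\end{itemize}
Given such a triple and any choice of signs, put
\[
U=\pm\frac{\omega_l}{\omega_k},\qquad V=\pm\frac{\omega_m}{\omega_k},\qquad
A=\frac{(1+U)(1+V)}{2(U+V)},\qquad D=(\rho_k-\rho_l)(\rho_k-\rho_m).
\]
Changing both signs replaces $A$ by $1-A$. From
$D=(\theta_k-\theta_l)(\theta_k-\theta_m)/(\nu_k^2\nu_l\nu_m)$ we see that $D$
is an odd virtual unit, and that
\begin{equation}\label{eq:signD}
D_j<0\iff\text{exactly one of $\theta_{jk}$, $t_0$ lies between
$\theta_{jl}$ and $\theta_{jm}$}.
\end{equation}

\begin{lemma}\label{lem:A}
We have
\begin{equation}\label{eq:A}
A(A-1)=\Bigl(\frac{\delta}{2w_k(U+V)}\Bigr)^2D .
\end{equation}
At a prime $\rr\nmid2$, either $v_\rr(A)$ is even and non-negative, or
$U\equiv-V\bmod\rr$ and $v_\rr(A)=-v_\rr(\kappa)<0$.
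\end{lemma}

\begin{proof}
We have $A(A-1)=(1-U^2)(1-V^2)/(4(U+V)^2)$ and
$1-U^2=\delta(\rho_k-\rho_l)/w_k$, and similarly for $V$. This gives
\eqref{eq:A}, which shows that $v_\rr(A)$ is even if it is non-negative. For
the other alternative, use
\[
2A-1-U=\frac{1-U^2}{U+V}=(U-V)\,\frac{\rho_k-\rho_l}{\rho_l-\rho_m}.
\]
The last fraction is a unit divided by $\kappa$. If $v_\rr(A)<0$, then $\rr$
divides $U+V$, and so it does not divide $U-V$.
\end{proof}

\subsection{A known solution is alone in its class modulo $8$}

\begin{proposition}\label{prop:8}
The integer $\delta$ is not divisible by $8$.
\end{proposition}

\begin{proof}
Suppose that $8\mid\delta$. We postpone $n=17$ to the last step.

{\it Step 1: the triple.} We want $\Tr D$ to be odd. Modulo $2$ we have
$D\equiv(z_k+z_l)(z_k+z_m)$. In the notation of Table~\ref{tab:tr}, its trace
is $s_1+s_5$ for the triple $(2;1,4)$, and $s_1+s_3+s_5+s_9$ for $(1;2,8)$ and
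$(2;1,8)$. For $n\le25$ we take $(2;1,4)$ if $s_1\ne s_5$. Otherwise we take
$(1;2,8)$, or $(2;1,8)$ when $n=21$; in the latter case $t_0=\infty$. The
table shows that $\Tr D$ is then odd, with the single exception $n=15$,
$z=1/\theta$. In that case we take $(2;1,4)$.

For $n=29$ we take $(1;3,9)$, so that $\Tr D\equiv\Tr z+\Tr(zz_9)$. By
\eqref{eq:inv}, this is $1+0$, $7+4$ or $5+2$ for the three values of $z$.

{\it Step 2: $A$ is integral.} In each triple $m\equiv\pm2^el\bmod n$ for some
$e$. So by Lemma~\ref{lem:omega} we may choose the signs to make
$U\equiv V\bmod4$. Then $(U+V)/2\equiv1\bmod2$, and \eqref{eq:A} becomes
\begin{equation}\label{eq:desc}
A(A-1)=4^sB^2D,\qquad B\in K,\quad B\equiv1\bmod2,
\end{equation}
with $s\ge1$. Thus $A$ is integral at $2$, and $0<A_j<1$ whenever $D_j<0$. By
Lemma~\ref{lem:A}, $A\in\OO$ unless perhaps $n=15,21$ or $25$.

For $n=25$ we have $m=4l$, so both signs may be taken positive. By
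\eqref{eq:mod8}, $\omega$ is a unit. Since $5$ is totally ramified in $L$, it
follows that $U\equiv V\equiv1\bmod\pp$, and $A\in\OO$.

For $n=15,21$, suppose that $v_\ttt(A)=-1$. Replacing $A$ by $1-A$ if
necessary, we have $A\equiv1\bmod4$. Put $\xi=2-\theta$ for $n=15$, and
$\xi=1-\theta$ for $n=21$. This unit is not a square modulo $\ttt$, because
its residue has norm $-1$ in $\FF_3$. It is totally positive for $n=15$. For
$n=21$ it is negative only at $j=1,2$. The triple is then $(2;1,8)$, so $D$ is
negative and $A$ is positive at both of these places. Hence the Hilbert symbol
$(A,\xi)$ is $-1$ at $\ttt$ and nowhere else, which is impossible.

{\it Step 3: the descent.} Let $A\in\OO$ be any solution of \eqref{eq:desc}
with $s\ge1$. As $A$ and $1-A$ are coprime, both are virtual units. As $2$ is
inert, one of them, say $A$, is $1$ modulo $4$. We claim that $A$ is a square.

For a prime power $n\ne29$, this is Lemma~\ref{lem:sq}(i). For $n=15,21$, we
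need one place with $D_j<0$. By \eqref{eq:signD}, $j=1$ serves unless
$\theta_4<t_0<\theta_1$, in which case $j=4$ serves for $n=15$ and $j=5$ for
$n=21$. For $n=29$, we need places with $D_j<0$ in four different sets
\eqref{eq:fibres}. By \eqref{eq:signD} we may take
\[
\begin{array}{c|cccc}
t_0&\infty,\pm2&1&0&-1\\ \hline
j&3,6,8,11&\ 1,7,8,13&\ 1,2,4,13&\ 2,3,4,13.
\end{array}
\]

So $A=X^2$ with $X\in\OO$ and $X\equiv1\bmod2$. The integer $A'=(1+X)/2$
satisfies
\[
A'(A'-1)=(A-1)/4=4^{s-1}(B/X)^2D .
\]
Repeating this, we reach a solution $A\in\OO$ of \eqref{eq:desc} with $s=0$.
Then $D\equiv A+A^2\equiv A+A_2\bmod2$, so $\Tr D$ is even.

This contradicts Step 1, unless $n=15$ and $z=1/\theta$. In that case
$z^4\equiv z+1$, so $D\equiv(z+z^2)^3\equiv1\bmod2$. For the triple $(2;1,4)$
we have, for every $n$,
\begin{equation}\label{eq:r}
-D=(\rho_2-\rho_1)^2\,r,\qquad
r=\frac{\rho_4-\rho_2}{\rho_2-\rho_1}=(\theta+2)(\theta-1)\frac{\nu_1}{\nu_4},
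\qquad 1+r=\psi\,\frac{\nu_2}{\nu_4}.
\end{equation}
Here $\theta+2$ is a square, so $\partial(-D)=b+b^2$ with
$b=1/(1+\theta)+\partial\nu+(\partial\nu)^2$. Our final $A$ is an odd virtual
unit, and Lemma~\ref{lem:rec}(i) gives
$\Tr\partial A=\Tr((a+a^2)b)=\Tr b=1$. This contradicts
Lemma~\ref{lem:sq}(ii).

{\it Step 4: $n=17$.} Let $\N_0$ and $\Tr_0$ be the norm and trace from $K$ to
$\Q(\sqrt{17})$, which run over $j=1,2,4,8$. Put
$\mu=\Tr_0\theta=(\sqrt{17}-1)/2$. The primes above $2$ are $\qq=(2,\mu)$ and
$\qq'=(2,\mu+1)$. Take the triple $(1;3,5)$ if $z=\theta$ or $1/\theta$, and
$(1;5,7)$ if $z=1/(1+\theta)$. By \eqref{eq:inv}, $D$ is congruent modulo $2$ to
\[
\theta_2+\theta_6+\theta_8,\qquad \theta_1+\theta_6+\theta_8,\qquad 1+\theta_3
\]
respectively, so $\Tr_0D\equiv\mu+1\bmod2$ in each case. Also $\N_0D<0$.
Indeed $\N_0\nu_l=\N_0\nu_m$, and $\N_0(\theta_1-\theta_l)$ is positive for
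$l=5$ and negative for $l=3,7$.

Step 2 applies unchanged. So does Step 3, provided that at each stage with
$s\geq1$ one of $A$, $1-A$ is odd. It then ends in the contradiction
$\Tr_0D\equiv\Tr_0(A+A_2)\equiv0\bmod2$.

Suppose that at some such stage neither is odd. Exchanging them if necessary,
we have $A\equiv1\bmod\qq^2$ and $A\equiv4^sD\bmod\qq'^3$. Hence
$\N_0A\equiv1\bmod\qq^2$ and $\N_0(1-A)\equiv1\bmod\qq'^3$. Each of these
norms is a square times one of $1$, $4+\sqrt{17}$, $-1$, $-4-\sqrt{17}$. These
four units are congruent to $1,5,7,3$ modulo $\qq^3$, and to $1,3,7,5$ modulo
$\qq'^3$. So both norms are positive. By \eqref{eq:desc}, this contradicts
$\N_0D<0$.
\end{proof}

\section{The Remaining Residue Classes}

\begin{proposition}\label{prop:all}
Every solution is known.
\end{proposition}

Suppose that $t$ is a solution which is not known. The projective line over
$\Z/8\Z$ has twelve points, and by Proposition~\ref{prop:8} the point below
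$t$ is not below any known solution. For $n=7$ the twelve known solutions
occupy all twelve points, so this case is finished. For the other $n$, one of
the following holds.
\begin{itemize}
\item[(a)] We have $\delta\equiv4\bmod8$, where either
$t_0\in\{\infty,0,\pm1\}$ and $(n,t_0)\ne(9,-1),(15,0)$, or $(n,t_0)$ is
$(13,-\frac32)$ or $(15,\frac32)$.
\item[(b)] We have $y\equiv2\bmod4$ and $n\ne9,13,15$.
\end{itemize}
We exclude (a) in \S\S5.1--5.4 and (b) in \S5.5.

\subsection{Congruences}
For $n=15,17,21$, no two possible values of $F_n$ differ by $4$ modulo $8$. So
$\Tr z$ is even, by \eqref{eq:mod8}. By Table~\ref{tab:tr}, this disposes of
$n=15$ and leaves only $t_0=0$ for $n=17,21$.

If $(n,t_0)=(13,-\frac32)$, then \eqref{eq:mod8} gives $F_{13}(x,y)=-13$. This
is impossible, as $F_{13}(x,y)\equiv1\bmod3$ when $3\nmid x$, and
$F_{13}(x,y)\equiv-y^6\equiv-1\bmod9$ when $3\mid x$.

If $(n,t_0)=(25,0)$, then \eqref{eq:mod8} gives $F_{25}(x,y)=-5$. Now
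$F_{25}(x,y)=F_5(X,y^5)$ for an integer $X$, so
$(2X+y^5)^2=5y^{10}-20\equiv2$ or $7\bmod11$. Neither is a square.

Finally, $(x,y)\mapsto(y,y-x)$ changes the sign of $F_9$ and permutes
$\infty,0,1$ cyclically. So for $n=9$ we may assume that $t_0=\infty$.

\subsection{A virtual unit with known residue}
Take the triple $(2;1,4)$ and equal signs in $U$ and $V$, so that $V=1/U_2$.
By Lemma~\ref{lem:omega} we may choose the common sign so that
\[
U\equiv1+2z,\qquad V\equiv1+2z^2\pmod4 .
\]
Put $R=1+z+z^2$, which is odd. Then $A\equiv(1+z)^3/R$ and $1-A\equiv z^3/R$
modulo $2$. As $n\ne15$, Lemma~\ref{lem:A} shows that $A$ is an odd virtual
unit. By \eqref{eq:A}, \eqref{eq:r} and Lemma~\ref{lem:rec}(i),
\[
R^2\,\partial A=z^3(1+z)^3+z^6\,\partial r .
\]
Using \eqref{eq:dvals} and $1+z+z^5=R\,(1+z^2+z^3)$, we obtain an odd virtual
unit $E$ with $\partial E$ as follows.
\[
\begin{array}{c|l|l|l}
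t_0&\partial r&E&\partial E\\ \hline
\infty& z/(1+z^2)&AU(\theta-1)\psi&0\\
0& z/(1+z^2)+z^2+z^8&AUV(\theta-1)\psi&z^4+z^8+z^{10}\\
-1& z^2+z^4&AU\psi&z+z^2+z^6\\
1& z^4+z^8&AV\psi&z+z^4+z^6+z^8+z^{10}
\end{array}
\]

For $n=21$ and $t_0=0$ we get $\Tr\partial E=s_5=1$, contrary to
Lemma~\ref{lem:sq}(ii).

For $n=29$ we contradict the first assertion of Lemma~\ref{lem:sq}(iii). If
$t_0=\infty$, then $\Lambda(\partial U)=g$. Otherwise $\Lambda(z)=0$, and we
use the following identities modulo $2$. Each is checked by multiplying by
$\theta$ or $1+\theta$ and comparing with a conjugate of \eqref{eq:inv}.
\begin{align*}
\theta^{-5}&=\theta_1+\theta_2+\theta_4+\theta_9+\theta_{11}+\theta_{12}+\theta_{14},\\
(1+\theta)^{-3}&=1+\theta_5+\theta_8+\theta_9+\theta_{12},\\
(1+\theta)^{-5}&=\theta_2+\theta_3+\theta_7+\theta_8+\theta_{10}+\theta_{11}+\theta_{12}.
\end{align*}
Their images under $\Lambda$ are $g^4$, $g^3$ and $g$. So
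$\Lambda(\partial E)=g^5,g^4,g$ for $t_0=0,-1,1$ respectively.

In the rest of case (a), Lemma~\ref{lem:sq}(i) applies, and we compare
residues with signs. At any place, $(1+U)(1+V)(U+V)$ has the sign of whichever
of $1,U,V$ is the middle one in absolute value. As $1:U^2:V^2=w_2:w_1:w_4$,
this means that
\begin{equation}\label{eq:signA}
\text{$A$ has the sign of $1$, $V$ or $U$ according as $r>0$, $-1<r<0$ or $r<-1$.}
\end{equation}

\subsection{$t_0=0,\pm1$}
Here $\partial U=z^2$. So $U$ is a square times $\theta$ if $t_0=0$, and a
square times $\theta^2-1$ if $t_0=\pm1$. By \eqref{eq:r} and \eqref{eq:signA},
the signs of $A$ and $E$ at $j$ depend only on the angle $360j/n$, measured in
degrees. They are negative on exactly the following intervals.
\[
\begin{array}{c|l|l}
t_0&A<0&E<0\\ \hline
-1&(60,72),\ (120,144)&\text{none}\\
0&(45,60),\ (72,90),\ (112.5,135),\ (144,157.5)&(112.5,157.5)\\
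1&(30,60),\ (72,75),\ (105,120),\ (144,150)&(75,105)
\end{array}
\]

If $t_0=-1$, then $E$ is totally positive, so $0=\partial E=zR\,(1+z^2+z^3)$.
This is impossible, since $z$ has degree $d\ge5$ over $\FF_2$.

In the other cases we exhibit a unit $\xi$ which is positive wherever $E$ is
negative, but for which $\Tr(\partial E\,\partial\xi)=1$. This contradicts
Lemma~\ref{lem:rec}(ii). Write $q_e=\Tr\theta^{-e}$ and
$q'_e=\Tr(1+\theta)^{-e}$ modulo $2$, and recall that squaring does not change
a trace.
\[
\begin{array}{c|c|c|l|l}
t_0&\xi&\partial\xi&\Tr(\partial E\,\partial\xi)&\text{used for }n=\\ \hline
0&-\theta_4&1+z^8&q_1+q_3+q_5+q_9&11,13,19\\
0&-1-\theta&1/(1+z)&q_1+q_3+q_9+q'_1&17,23\\
1&-\theta_2&1/(1+z^4)&q_1+q_3+q'_1+q'_3&11,19,23,25\\
1&-\psi&1/R&q'_1+q'_3+q'_7&13
\end{array}
\]
In the second row, $\xi$ and $E$ are both negative only on $(112.5,120)$,
which contains none of the angles for $n=17$ or $23$. The traces are read from
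Table~\ref{tab:tr}, except that for $n=13$ we also need $q'_7=1$. This follows
from $z^3=\theta_4+\theta_6$ and $z^4=\theta_5+\theta_6$.

\subsection{$t_0=\infty$}
Table~\ref{tab:eps} gives an element $\epsilon$ with
$\partial\epsilon=\theta^2$. This is checked with \eqref{eq:dvals} and
\eqref{eq:inv}, or with $\theta^6\equiv\theta^5+1$ when $n=21$. For $n=21$ it
generates $\pp$. For $n=23$ it generates the square of a prime above $47$,
since $F_{23}(-1,2)=47^2$. For the other $n$ it is a unit.

\begin{table}[ht]
\caption{Elements with $\partial\epsilon=\theta^2$}\label{tab:eps}
\begin{tabular}{|c|l|l|}\hline
$n$&$\epsilon$&signs, for increasing $j$\\ \hline
9&$2\theta-3$&${+}{-}{-}$\\
11&$\theta_1\theta_3\theta_4$&${+}{+}{-}{+}{+}$\\
13&$-2\theta-3$&${-}{-}{-}{-}{-}{+}$\\
17&$(1+\theta_1)(1+\theta_4)(1+\theta_7)$&${-}{-}{+}{-}{+}{-}{+}{-}$\\
19&$\theta_4\theta_6\theta_7$&${+}{-}{-}{+}{-}{-}{+}{+}{-}$\\
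21&$(1+\theta_1)\theta_4\theta_{10}$&${-}{-}{+}{-}{+}{-}$\\
23&$2\theta+1$&${+}{+}{+}{+}{+}{+}{-}{-}{-}{-}{-}$\\
25&$\theta_{10}(1+\theta_2)(1+\theta_6)(1+\theta_{11})$&${+}{-}{+}{-}{+}{-}{+}{-}{+}{+}$\\ \hline
\end{tabular}
\end{table}

The values left in case (a) are $n=9,11,13,19,23,25$. By
Lemma~\ref{lem:sq}(i), $U$ has the signs of $\epsilon$, and $E$ is totally
positive. Where $\theta_j>1$ we have $r_j>0$, so $A_j>0$ and hence $U_j>0$.
This is false for $n=13,19,25$ at $j=2$. For $n=11$ and $j=5$ we have
$-1<r_j<0$, so $A_5$ has the sign of $V_5=1/U_1>0$. But then $E_5<0$.

For $n=9$ we have $\N U=1$, so $U\equiv V\equiv A\equiv1\bmod\pp$ and
$\N A\equiv1\bmod3$. However $\N((\theta-1)\psi)=-1$, so $-\N A$ is a square.
This is impossible.

For $n=23$ we argue similarly with $W=\omega_3/\omega_1$ and $M=(1+W)/2$.
Since $2^{11}\equiv1\bmod23$, the unit $\omega_2/\omega_1$ has norm $1$. It
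therefore equals $-1/U$, which is negative exactly at $j\le6$. As
$3\cdot2^3\equiv1$, we have $W=-U_3U_6U_{12}$, which is negative exactly at
$j=3,8,9,10$. Multiplication by $3$ takes these places to $9,1,4,7$. Now
$W_j^2=w_{3j}/w_j$, and $|w_j|$ is monotonic in $j$. So $W_j<-1$ at one or
three places, and $\N M<0$.

Apply Lemma~\ref{lem:A} to the triple $(16;1,3)$ with positive signs. Its
number $A$ is $M'M'_{16}/M$, where $M'=(1+\omega_{16}/\omega_1)/2$. So $-\N M$
is a square or twice a square. On the other hand $W\equiv1$ or $3\bmod\pp$,
according as $w$ is a unit or generates $\pp$. Thus $M\equiv1$ or $2$, and
$\N M\equiv1\bmod23$. This is impossible, since $-1$ and $-2$ are non-residues
modulo $23$.

\subsection{$y\equiv2\bmod4$}
Put $\eta=x-y\theta$, with the sign chosen so that $x\equiv1\bmod4$. Then
$\partial\eta=\theta^2$. If $n$ is a prime power, $\eta$ or
$(\theta^2-4)\eta$ is a virtual unit. For $n=29$ this contradicts
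Lemma~\ref{lem:sq}(iii). For $n=21$ we have $\N\eta\equiv3\bmod4$, so $\eta$
generates $\pp$. In all the remaining cases, therefore, Lemma~\ref{lem:sq}
shows that $\eta/\epsilon$ is a square in $L$, and so has constant sign. The
sign of $\eta_j$ changes at most once as $j$ increases. By
Table~\ref{tab:eps}, this excludes $n=11,17,19,21,25$.

Let $n=23$. The prime $47$ splits completely in $L$, and the residues of
$\theta$ at the primes above it are
\[
v=4,5,6,10,14,16,19,23,26,30,34 .
\]
For $v\ne23$ we get $(\frac{x-vy}{47})=(\frac{2v+1}{47})$. For the first six
values of $v$ these symbols are $+,-,-,+,-,-$. So $47\nmid y$, and the symbols
$(\frac{t-v}{47})$ follow this pattern or its opposite. The first three
symbols leave
\[
t\equiv9,14,16,23,25,28,30,33,36,42,46\pmod{47},
\]
and the next three leave only $t\equiv23$ and $30$. Both are values of $v$, so
$47$ divides $F_{23}(x,y)$. This contradiction completes the proof of
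Proposition~\ref{prop:all}. \qed

\section{Proof of Theorem \ref{thm:main}}

Section 3 settles $n=5,8,10,12$. For $n$ as in \eqref{eq:n},
Lemma~\ref{lem:crit} and Proposition~\ref{prop:all} show that the
$n$-defective Lehmer pairs are exactly those given by \eqref{eq:known}. Since
$F_{2m}(x,y)=F_m(x,-y)$ for odd $m>1$, replacing $t$ by $-t$ gives the pairs for
$n=14,18,22,26,30$. With $(a,b)=(x+2y,x-2y)$, these are the entries of
Table~\ref{tab:Lehmer} for $n\ne24$. Such a pair is equivalent to a Lucas pair
exactly when $|a|$ is a square. This gives the rest of Table~\ref{tab:Lucas}.

Let $n=16,20,24$ or $28$. Then $\Phi_n(\al,\be)=\Phi_{n/2}(\al^2,\be^2)$. So
an $n$-defective pair gives an $(n/2)$-defective Lucas pair $\al^2,\be^2$
whose product $y^2$ is a square. Up to sign, the only such pair in
Table~\ref{tab:Lucas} for $n/2=8,10,12,14$ is $(1\pm\sqrt{-15})/2$, with
$n/2=12$. Thus $n=24$ and $t=\pm\frac12$. As $F_{24}(\pm1,2)=1$, both pairs
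are defective. They are the entries for $n=24$ in Table~\ref{tab:Lehmer}, and
neither is equivalent to a Lucas pair.

Finally, a $27$-defective pair would give a $9$-defective Lehmer pair
$\al^3,\be^3$ whose product is a cube. The $9$-defective pairs have product
$\pm2$ or $\pm3$, so there is none. \qed

\end{document}
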